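# Lie's problem at every point: two-dimensional metrics with one projective vector field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give normal forms for all germs of smooth two-dimensional metrics, of any signature, that admit a nonzero projective vector field. The base point is arbitrary. Earlier classifications required either two projective vector fields or a generic point. We deduce that a metric with a non-homothetic projective vector field is real-analytic, apart from one explicit Lorentzian family. That family contains metrics that are flat on one side of a null geodesic and curved on the other.

## 1. Introduction and results

All objects are $C^\infty$. A vector field is *projective* if its flow preserves unparametrized geodesics. Let $\mathfrak p_p$ be the Lie algebra of germs of projective fields at $p$. In 1882 Lie asked for all two-dimensional metrics with one such field, and for all with several. The best previous results are the following.

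- Bryant, Manno and Matveev [BMM] found normal forms for $\dim\mathfrak p\ge2$ near almost every point.
- Matveev [M] found normal forms for $\dim\mathfrak p=1$ near almost every point. Manno and Vollmer [MV] corrected and sharpened them.
- Manno, Matveev and Salis [MMS] recently settled the case $\dim\mathfrak p\ge 2$ at every point.

We prove the common generalization: **$\dim\mathfrak p\ge1$, at every point.** With a single field there is in general no open orbit and no Killing field, and [MMS] relies on both.

We follow [M] in studying the action of the field on a pencil of projectively equivalent metrics. We use the null coordinates of Darboux and [BMP]. Singular points of projectively equivalent pairs, without a vector field, are studied in [BKM, AB]; we do not use those results.

### 1.1. Notation

Put $\sigma_g=|\det g|^{1/3}g^{-1}$. The metrics with the same geodesics as $g$ correspond in this way to the nondegenerate elements of a finite-dimensional vector space $\mathcal S$. Projective fields act on $\mathcal S$ by Lie derivative.

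A *pencil* is a two-dimensional subspace $\langle\sigma,L\sigma\rangle\subset\mathcal S$, where $\sigma=\sigma_g$ and $L$ is a $(1,1)$-tensor. Its metrics are
$$\frac{g\,(c_1+c_2L)^{-1}}{|\det(c_1+c_2L)|},\qquad \det(c_1+c_2L(p))\neq0 .$$
A *triple* $(g,L,v)$ is a germ of a pencil together with a vector field $v$ such that
$$\mathcal L_v\sigma=\alpha\sigma+\beta L\sigma,\qquad \mathcal L_v(L\sigma)=\gamma\sigma+\delta L\sigma$$
for a constant, non-scalar matrix of coefficients. The flow of $v$ preserves the pencil, so $v$ is projective. Put
$$P(\lambda)=\gamma+(\delta-\alpha)\lambda-\beta\lambda^2\not\equiv0,\qquad \kappa=\delta+2\alpha .$$
The pair $(P,\kappa)$ determines the matrix, and the equations of a triple become
$$\mathcal L_vL=P(L),\qquad \mathcal L_vg=-g\,(3\alpha+\beta\operatorname{tr}L+\beta L).\tag{1}$$
Away from the roots of $P$, the letter $F$ denotes a nonzero solution of the elementary equation
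$$PF'=3(\delta-\beta\lambda)F .$$
In null coordinates we write
$$g=2f\,dx\,dy,\qquad L=\begin{pmatrix}\tau&fA\\ fB&\tau\end{pmatrix},\qquad v=\xi\partial_x+\eta\partial_y .\tag{2}$$
Throughout, $\varepsilon=\pm1$ and $k,l$ are positive integers.

### 1.2. The normal forms

In types (I)–(III), $P$ and $\kappa$ are arbitrary.

**(I) Distinct eigenvalues.** Here
$$g=(\lambda_1-\lambda_2)(h_1-h_2),\qquad L=\operatorname{diag}(\lambda_1,\lambda_2),\qquad v=v_1+v_2 .$$
The data $(\lambda_i,h_i,v_i)$ are two real *blocks*, or a holomorphic block and its conjugate, with $\lambda_1(0)\ne\lambda_2(0)$. A block is one of the following germs at $t=0$, where $c\ne0$.

1. $P(\lambda_0)\ne0$, and $\lambda=\lambda_0+t$, $\;h=dt^2/F(\lambda)$, $\;v=P(\lambda)\partial_t$.
2. $P(\lambda_0)=0$, and $\lambda=\lambda_0$, $\;h=c\,dt^2$, $\;v=\big(c'-\tfrac12(\kappa+\beta\lambda_0)t\big)\partial_t$.
3. $P(\lambda_0)=0$, $\;m=P'(\lambda_0)\neq0$, $\;\kappa+\beta\lambda_0=-2m/k$, and
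$$\lambda=\lambda_0+\varepsilon t^k,\qquad h=c\,(1-\varepsilon\beta t^k/m)^{-1-2/k}dt^2,\qquad v=\tfrac tk(m-\varepsilon\beta t^k)\partial_t .$$

**(II) Simple collision.** The base point is $(\lambda_0,0)$ with $P(\lambda_0)\neq0$. With $\lambda_\pm=x\pm\sqrt y$,
$$g=(\lambda_+-\lambda_-)\Big(\frac{d\lambda_+^2}{F(\lambda_+)}-\frac{d\lambda_-^2}{F(\lambda_-)}\Big),\quad L=\begin{pmatrix}x&1/2\\2y&x\end{pmatrix},\quad v=(P(x)-\beta y)\partial_x+2yP'(x)\partial_y .$$

**(III) Jordan block.** The base point is $(x_0,\lambda_0)$, where $P(\lambda_0)\ne0$ and $f\neq0$. In (2) take $A=1$, $B=0$, $\tau=y$ and
$$f=x+\varphi(y),\quad \varphi'=c\,|F(y)|^{-1/2},\quad \xi=-\tfrac12(\kappa+\beta y)f-P(y)\varphi',\quad \eta=P(y).$$

**(H) Five resonant series.** Here $P=\lambda$. Define analytic germs $C_n,S_n$ at $z=0$ by
$$(1\pm\sqrt z)^n=C_n(z)\pm\sqrt z\,S_n(z),$$
and put $n=-2/\kappa$ in H4 and H5.

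| | $f$ | $A$ | $B$ | $v$ | $\kappa$ |
|---|---|---|---|---|---|
| H1 | $x+y^l$ | $1$ | $0$ | $lx\partial_x+y\partial_y$ | $-2l$ |
| H2 | $1+xy^l$ | $1$ | $0$ | $\frac{y\partial_y-lx\partial_x}{l+1}$ | $\frac{2l}{l+1}$ |
| H3 | $1-\varepsilon y^lx^{-l-2}$ | $x^2$ | $y^2$ | $\frac{lx\partial_x+(l+2)y\partial_y}{2(l+1)}$ | $0$ |
| H4 | $C_n(\varepsilon x^2y^l)+c\,xy^{l/2}S_n(\varepsilon x^2y^l)$ | $1$ | $\frac{4\varepsilon}{l^2}y^{l+2}$ | $\frac{2y\partial_y-lx\partial_x}{l+2}$ | $\frac{2l}{l+2}$ |
| H5 | $S_n(xy^l)$ | $4x$ | $\frac4{l^2}y^{l+2}$ | $y\partial_y-lx\partial_x$ | $l$ |

In every row $2\tau=\xi(2Bf_y+B'f)+\eta(2Af_x+A'f)$. The base point is $(x_0,0)$, with $x_0\ne0$ in H1 and $x_0=1$ in H3. In H4, $c\in\mathbb R$, and $c=0$ if $l$ is odd.

**(E) The exceptional family.** Here $P=-\lambda^2$ and $\kappa=-1$. There are two real parameters $c_\pm$. The base point is $(x_0,0)$, and $c_-=0$ if $x_0=0$.

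For $y\le0$, put $\chi(y)=c_-\int_0^y|t|^{-3/2}e^{1/(2t)}dt$. In (2) take $A=2x$, $B=0$, $\tau=y$, $\eta=-y^2$ and
$$f=1+\chi\,|x|^{-1/2},\qquad \xi=x(1-y)+\big(2y^2\chi'+(1-y)\chi\big)\,x|x|^{-1/2}.$$
For $y>0$, put $\bar x=-x/y$, $\bar y=1/y$ and $\zeta=c_+\bar xe^{-\bar y}$. Define $(\bar g,\bar L)$ by (2) in the coordinates $\bar x,\bar y$, with
$$\bar f=\frac{\operatorname{artanh}\sqrt\zeta}{\sqrt\zeta},\qquad \bar A=2\bar x,\qquad \bar B=2c_+e^{-\bar y},\qquad \bar\tau=\bar y+\log(1-\zeta).$$
Then set $g=\bar g\bar L^{-1}/\det\bar L$, $\;L=\bar L^{-1}$ and $v=x(1-y)\partial_x-y^2\partial_y$.

**(M) Two three-dimensional spaces.**

**M1.** The span of $\sigma_1,L_2\sigma_1,L_3\sigma_1$ at a point where $x+y^2\neq0$, with $v=2x\partial_x+y\partial_y$. Here $\sigma_1$ corresponds to $g_1=2(x+y^2)dx\,dy$. The tensors $L_2$ and $L_3$ have $(A,B,\tau)=(1,0,y)$ and $(6x,\tfrac92,y^3+9xy)$.

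**M2.** At $(s,t)=(0,t_0)$, with $\theta=s^2t$ and $v=t\partial_t-\frac s2\partial_s$, the span of $(1-\theta^3)^{-1/3}$ times the symmetric tensors
$$s^6\partial_s^2-4\partial_t^2,\qquad \frac{s^4(2+\theta)\partial_s^2+4s(1+\theta+\theta^2)\partial_s\partial_t+4t(1+2\theta)\partial_t^2}{1-\theta},\qquad \partial_s^2-4t^3\partial_t^2 .$$

### 1.3. Results

**Theorem 1.** *Let $g$ be a germ of a smooth two-dimensional metric at an arbitrary point $p$, and let $v\not\equiv0$ be a projective vector field. After a change of coordinates and a constant rescaling of $v$, at least one of the following holds.*

*(a) The field $v$ is a homothety. Either $v=\partial_y$ and $g=e^{cy}g_0$, where the coefficients of $g_0$ depend only on $x$; or $g=fg_0$, where $g_0$ is $dx^2+dy^2$ or $dx\,dy$, $v$ is a linear homothety of $g_0$, and $v(f)=0$.*

*(b) The metric $g$ belongs to the pencil of a triple of type (I), (II), (III), H1–H5 or (E), and $v$ is the field of that triple.*

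*(c) $\sigma_g$ belongs to M1 or M2.*

*(d) $\dim\mathfrak p_p\ge3$. Thus $g$ has constant curvature or is one of the metrics in part 2 of [BMM, Theorem 1] or part 2 of [MMS, Theorem 2].*

*Conversely, all these metrics are smooth and admit a nonzero projective vector field.*

**Theorem 2.** *A germ with a non-homothetic projective vector field is real-analytic in some chart if and only if it does not belong to a pencil (E) with $(c_+,c_-)\ne(0,0)$. In particular, every Riemannian germ with such a field is real-analytic.*

If exactly one of $c_\pm$ vanishes, the metrics (E) have constant curvature on exactly one side of $y=0$. By [MMS, Theorem 3], this cannot happen with two projective fields.

The generic forms of [M] are (I) with two blocks of type 1, (III), and M1. The singular metric (1a) of [MMS, Theorem 2] is H4 with even $l$ and $\varepsilon=c=1$. Proposition 8 shows that each series H1–H5 contains infinitely many distinct types with $\dim\mathfrak p_p=1$. We do not reduce the continuous parameters to a minimal set, so different parameter values may give isometric germs.

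## 2. Tools

### 2.1. Quoted results

**Q1** (Liouville; see [BMM, §§2.2.1, 2.4] and [EM]). We have $L\sigma_g\in\mathcal S$ if and only if $L$ is self-adjoint and $\nabla_kL_{ij}=\tau_ig_{jk}+\tau_jg_{ik}$, where $\tau=\frac12\operatorname{tr}L$. Elements of $\mathcal S$, and likewise projective fields, correspond to parallel sections of a linear connection determined by the projective structure. So they are determined by their restrictions to any open set. If the structure is analytic, then they are analytic and $\dim\mathfrak p_q$ is locally constant.

**Q2** (Lie, Liouville, Beltrami; see [BMM, §2.2]). We have $\dim\mathfrak p_q\in\{0,1,2,3,8\}$. There is a projectively invariant covariant 3-tensor that vanishes on an open set exactly when the curvature is locally constant there.

**Q3** ([BMM, Theorem 1, §§2.2.4, 2.5]). The following hold near almost every point of an open set on which $\dim\mathfrak p_q$ is constant.

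- If $\dim\mathfrak p_q=2$, then $\dim\mathcal S=2$, and $\mathcal S$ contains a nonzero, everywhere degenerate element. So $L$ has a constant eigenvalue.
- If $\dim\mathfrak p_q=3$, then $\mathfrak p_q\cong\mathfrak{sl}_2$, $\mathcal S$ is the sum of the trivial and adjoint modules, and
$$g=c_1\frac{d\rho^2}{\rho\,\Delta^2}+c_2\frac{\rho}{\Delta}\,dw^2\tag{3}$$
with $\Delta(\rho)$ a polynomial of degree two. (Put $\rho=e^{-x}$ in their forms 2a and 2b, and $\rho=x$ in 2c.)

**Q4** ([M], as corrected in [MV, Theorems 1, 2 and Proposition 4]). Suppose that on an open set every $\mathfrak p_q$ is spanned by a non-homothetic field, and that $\dim\mathcal S\geq3$. Then on some open subset $\dim\mathcal S=3$ and the metric is projectively equivalent to $(x+y^2)dx\,dy$.

### 2.2. Equations in null coordinates

For (2), the equation in Q1 says that $A=A(x)$, $B=B(y)$ and
$$2\tau_x=2Bf_y+B'f,\qquad 2\tau_y=2Af_x+A'f.\tag{4}$$
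Consequently
$$2Af_{xx}+3A'f_x+A''f=2Bf_{yy}+3B'f_y+B''f.\tag{5}$$
Put $D=f^2AB$. The components of (1) are
$$\xi_y=-\tfrac12\beta fA,\qquad \eta_x=-\tfrac12\beta fB,\tag{6a}$$
$$(f\xi)_x+(f\eta)_y=-3(\alpha+\beta\tau)f,\tag{6b}$$
$$\xi A'=(2\xi_x+\kappa+\beta\tau)A,\qquad \eta B'=(2\eta_y+\kappa+\beta\tau)B,\tag{6c}$$
$$v(\tau)=P(\tau)-\beta D.\tag{6d}$$

Where $AB\ne0$, choose real or imaginary square roots and put $ds=dx/\sqrt A$, $du=dy/\sqrt B$. The eigenvalues of $L$ are $\lambda_\pm=\tau\pm f\sqrt A\sqrt B$. By (4),
$$\partial_u\lambda_\pm=\pm\partial_s\lambda_\pm=\sqrt B\,\tau_y\pm\sqrt A\,\tau_x,\qquad g=(\lambda_+-\lambda_-)\,ds\,du .\tag{7}$$
So where the eigenvalues are coordinates,
$$g=(\lambda_+-\lambda_-)\Big(\frac{d\lambda_+^2}{F_+}-\frac{d\lambda_-^2}{F_-}\Big),\qquad F_\pm(\lambda_\pm)=4\big(\sqrt B\,\tau_y\pm\sqrt A\,\tau_x\big)^2.\tag{8}$$
The metric $gL^{-1}/\det L$ has the same shape in the variables $\mu_\pm=1/\lambda_\pm$, with $F_\pm$ replaced by $-F_\pm/\lambda_\pm^3$.

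Recall that $2f\,dx\,dy$ is flat if and only if $f$ is locally a product $f_1(x)f_2(y)$.

### 2.3. Three elementary lemmas

**Lemma 3.** *Let $\xi w'=\psi w$ for smooth or holomorphic germs at $t=0$, with $w(0)=0$ and $w\not\equiv0$. Then:*

- *$\xi(0)=0$.*
- *If $\xi'(0)\neq0$, then $w$ vanishes to finite order.*
- *If $w$ vanishes to finite order $k$, then $k\xi'(0)=\psi(0)$.*
- *If $\xi=bt$ with $b\ne0$ and $\psi$ is constant, then $w=ct^k$.*

*Proof.* The first claim is uniqueness for ODEs. For the second, $|w'|\le C|w|/|t|$ gives $|w|\ge c|t|^C$ on a side where $w\not\equiv0$. The third compares leading Taylor coefficients. The fourth follows by integration and smoothness at $0$. ∎

**Lemma 4.** *Suppose a projective field vanishes at $p$, and the eigenvalues of its linear part have real parts of the same nonzero sign. Then the curvature is constant near $p$.*

*Proof.* In one time direction the flow $\phi_t$ contracts a neighbourhood to $p$, with $d\phi_t\to0$. So the invariant covariant tensor of Q2 vanishes on that neighbourhood. ∎

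**Lemma 5.** *If a pencil (2) has $B\equiv0$ and $A(0)=0$, then $g$ is flat near the origin.*

*Proof.* The function $A$ vanishes on no interval, since otherwise (4) and Q1 make $L$ a constant multiple of the identity. By (4), $\tau=\tau(y)$, and on each component of $\{A\neq0\}$,
$$\big(\sqrt{|A|}\,f\big)_x=\pm\tau'(y)/\sqrt{|A|}.$$
Each component has an endpoint at which $A=0$. Integrating from it shows that $f$ is a product. So $g$ is flat on a dense set. ∎

## 3. Three projective fields on a dense set

The next statement is close in spirit to the continuation arguments of [BMM] and [MMS]. However, it does not assume that any projective field is defined on the whole disc.

**Proposition 6.** *If $\dim\mathfrak p_q\ge3$ on a dense subset of a disc $M$, then $\dim\mathfrak p_q\geq3$ for all $q\in M$.*

*Proof.* Let $R$ be the curvature and $U=\{dR\ne0\}$. We may assume $U\neq\emptyset$. On a dense open subset of $U$ the metric has the form (3), with Killing field $K=\partial_w$.

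Define $r$ by $dr=\iota_K\mathrm{vol}$. Up to nonzero constant factors, $dr=|\Delta|^{-3/2}d\rho$ and $R=d^2(\rho/\Delta)/dr^2$. Differentiating gives $dR/d\rho=\mathrm{const}\cdot\Delta$. Hence the following holds, for any normalization of $K$:

$(*)$ If $\Delta$ and $\rho$ are *defined* by $\Delta=|dR/dr|^{2/5}$ and $d\rho=\Delta^{3/2}dr$, then $d^3\Delta/d\rho^3=0$.

With these definitions, $dR=\pm\Delta\,d\rho$.

*Step 1: points of $U$.* Let $Z$ be the Hamiltonian field of $R$. Where $K$ exists, it preserves $R$, so $K=\pm e^\phi Z$. Killing's equation reads $\mathcal L_Zg+2\,d\phi\cdot Z^\flat=0$. Multiplication by $Z^\flat\ne0$ is an injective bundle map $T^*U\to S^2T^*U$. By density, $d\phi$ extends to a smooth closed form on $U$ satisfying the same equation. So near each point of $U$ there is a nowhere vanishing Killing field, unique up to scale.

Locally $g=dr^2/h+h\,dw^2$ in definite signature, and $g=2\,dr\,dw+h\,dw^2$ in Lorentzian signature. Here $h=h(r)$ and $R=\pm h''/2$. By density, $(*)$ holds throughout $U$. It is a nonsingular analytic ODE for $h$. Thus $g$ is analytic on $U$, and $\dim\mathfrak p_q\ge3$ there by Q1.

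*Step 2: boundary points.* Consider a smooth path that lies in $U$ except for its endpoint $q\notin U$. Continue $K$, $r$ and $\rho$ along it. The pair $(K,\nabla K)$ satisfies a linear ODE that is regular up to $q$, so it has a finite nonzero limit. Hence $r$ has a finite limit.

Along the path, $R$ is a fixed polynomial in $\rho$. It is strictly monotone on the component of $\{\Delta>0\}$ in which $\rho$ stays. So $\rho$ has a finite limit $\rho_1$. Moreover $\Delta(\rho_1)>0$, since otherwise $r=\int\Delta^{-3/2}d\rho$ would diverge.

Now $dR=\pm\Delta^{5/2}\iota_K\mathrm{vol}$ and $dR(q)=0$ give $K\to0$. Therefore $\nabla K$ tends to a nonzero skew-adjoint operator, which is invertible. Differentiating the formula for $dR$ shows that $q$ is a nondegenerate critical point of $R$.

Let $U'$ be the open set consisting of $U$ and the nondegenerate critical points. If $U'\ne M$, some coordinate disc inside $U'$ has a boundary point $q\in M\setminus U'$. Some segment in that disc ending at $q$ avoids the countably many critical points. This contradicts the previous paragraph, so $U'=M$.

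*Step 3: isolated points.* On a punctured disc around a critical point $q$, the germs of projective fields form a flat parallel subbundle of rank at least 3 for the connection of Q1. That connection is smooth at $q$. Shrinking a loop to $q$ shows that the monodromy is trivial. The resulting parallel sections extend across $q$ by parallel transport. ∎

## 4. Classification of triples

**Proposition 7.** *Every triple with $\dim\mathfrak p_p\le2$ can be brought to one of the forms (I)–(III), H1–H5, (E) by changing coordinates, changing the basis of the pencil, and rescaling $v$. All these forms are smooth triples, and all except (E) are analytic.*

In §§4.1–4.6 we assume that the germ does not have constant curvature. In particular, no metric of the pencil is flat near $p$, and the hypotheses of Lemmas 4 and 5 cannot hold.

### 4.1. Distinct eigenvalues at $p$

By Dini's theorem and its indefinite version ([M, Appendix]; compare (7)), we have $g=(\lambda_1-\lambda_2)(h_1-h_2)$ and $L=\operatorname{diag}(\lambda_1,\lambda_2)$. Here $\lambda_i$ and $h_i$ depend on one variable $t_i$, which is real or holomorphic.

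The off-diagonal part of $\mathcal L_vL=P(L)$ gives $v=v_1(t_1)+v_2(t_2)$. The rest of (1) separates into
$$v_i(\lambda_i)=P(\lambda_i),\qquad \mathcal L_{v_i}h_i=-(\kappa+\beta\lambda_i)h_i .\tag{9}$$
Drop the index, and put $\lambda_0=\lambda(0)$.

If $P(\lambda_0)\ne0$, then $\lambda$ is a coordinate. Since $2P'+\kappa+\beta\lambda=3(\delta-\beta\lambda)$, we get block 1. If $\lambda$ is constant, we get block 2.

In the remaining case put $w=\lambda-\lambda_0$ and $m=P'(\lambda_0)$. Choose $t$ with $h=\pm dt^2$, and write $v=\xi\partial_t$. Then
$$\xi w'=(m-\beta w)w,\qquad 2\xi'=-(\kappa+\beta\lambda_0)-\beta w .$$
We have $\xi\not\equiv0$ because $\lambda$ is not constant, and $\xi(0)=0$ by Lemma 3.

Suppose $\xi'(0)=0$. Then $\xi\xi''=m\xi'+2\xi'^2$, so $(2\xi'+m)/\xi^2$ is constant on each component of $\{\xi\ne0\}$. Thus $\xi'=-m/2$ at the boundary zeros of these components. Such zeros occur at $0$ or arbitrarily near it, so $m=0$. But a nonzero solution of $\xi'=C\xi^2$ cannot reach zero. This is a contradiction.

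So $\xi'(0)\neq0$. By Lemma 3, $w$ has finite order $k$, and $m=k\xi'(0)=-k(\kappa+\beta\lambda_0)/2$. Choose a new coordinate with $w=\varepsilon t^k$. Integrating (9) gives block 3.

### 4.2. A double eigenvalue: reductions

Let $\lambda_0$ be the double eigenvalue of $L(p)$. If $P(\lambda_0)=0$, subtract $\lambda_0$ from $L$. Then $L(p)$ is nilpotent and $\gamma=0$. If also $\delta\ne\alpha$, replace $\sigma$ by the eigenvector $\sigma+cL\sigma$ of $\mathcal L_v$, which is nondegenerate at $p$. After rescaling $v$ and $L$, four cases remain:

1. $P(\lambda_0)\ne0$.
2. $\lambda_0=0$ and $P=\lambda$, so that $\beta=0$ and $-3\alpha=1-\kappa$.
3. $\lambda_0=0$, $P=-\lambda^2$ and $\kappa=-1$, so that $\beta=1$ and $\alpha=\delta=-\frac13$.
4. $\lambda_0=0$, $P=-\lambda^2$ and $\kappa=0$.

In definite signature only Case 4 can occur. Indeed, $L(p)$ is then scalar. The scalar points are the zeros of the holomorphic analogue of $A$, so they are isolated. The flow preserves them, so $v(p)=0$ and $P(\lambda_0)=0$. At $p$ we have $\mathcal L_vg=-3\alpha g$, so Lemma 4 forces $\alpha=0$. This excludes Case 3. In Case 2, $v$ would be a Killing field with a zero. Its flow would be periodic, contradicting $\mathcal L_vL=L$.

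In Cases 1–3 we may therefore use (2), initially with $p=(0,0)$. We may swap $x$ and $y$, reparametrize each of them, and replace $g$ by $-g$. By Lemma 5 there are three configurations of germs:

- (i) $A=1$ and $B\equiv0$;
- (ii) $A=1$, $B(0)=0$ and $B\not\equiv0$;
- (iii) $A(0)=B(0)=0$, $A\not\equiv0$ and $B\not\equiv0$.

Let $\ell=\{y=0\}$. By (6c) and Lemma 3, $\eta=0$ on $\ell$ in (ii) and (iii). In (iii), also $\xi=0$ on $\{x=0\}$.

### 4.3. Case 1

Here $v(\tau)(p)\ne0$, which excludes (iii).

In (i), $\tau=\tau(y)$ can be taken as the coordinate $y$. Then (4) gives $f=x+\varphi(y)$, and (6d) gives $\eta=P(y)$. Equations (6b) and (6c) give the formula for $\xi$ in (III). Equation (6a) becomes $2P\varphi''+3(\delta-\beta y)\varphi'=0$. This is (III).

In (ii) we must have $\tau_x(p)\ne0$, so $B'(0)\ne0$ by (4). Hence $(\tau,D)$ is a chart. On each side of $\ell$, §4.1 shows that the functions $F_\pm$ in (8) are constant multiples of one solution $F$. By (8), all four functions tend to $4\tau_x(p)^2$ at $p$. So they coincide, and we obtain (II).

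### 4.4. Case 2

By (6a), $\xi=\xi(x)$ and $\eta=\eta(y)$.

**Configuration (i).** We have $\tau=\tau(y)$ and $f=x\tau'+H'(y)$, where we choose $H(0)=0$. Also $\xi'=-\kappa/2$ and $\eta\tau'=\tau$. Since $g$ is not flat, $\tau\not\equiv0$, and so $\eta(0)=0$.

Suppose $\kappa=0$. Then $\xi$ is constant, and (6b) reads $\xi\tau'+(\eta H')'=H'$. If $\tau'(0)=0$, then $H'(0)\neq0$ and $\eta'(0)=1$. Lemma 3 then says that $\tau$ has a simple zero, which is absurd. So we may take $\tau=y=\eta$. Then $\xi+yH''=0$, whence $H''=0$ and $g$ is flat.

Thus $\kappa\ne0$. Translate $x$, adjusting $H$, so that $\xi=-\kappa x/2$. Then (6b) gives $\eta H'=(1-\kappa/2)H$. Since $f(p)\ne0$, one of $\tau$ and $H$ can be taken as the coordinate $y$. Then $\eta$ is linear and nonzero, and by Lemma 3 the other function is a monomial. It is nonzero and of degree $l+1\geq2$, because $g$ is not flat. After rescaling, this is H1 or H2.

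**Configurations (ii) and (iii) with $\kappa\ne0$.** Put $n=-2/\kappa$. By (6c), we may take $s=n\xi/\sqrt A$ and $u=n\eta/\sqrt B$ in (7). Then $nv=s\partial_s+u\partial_u$.

On a rectangle where $AB\ne0$ and $|s|<|u|$, equation (7) and $v(\lambda_\pm)=\lambda_\pm$ give
$$\lambda_\pm=a_\pm|u|^n(1\pm s/u)^n\tag{10}$$
with constants $a_\pm$. Hence, with constants $c_0,c_1$ and $z=s^2/u^2$,
$$f=\frac{|u|^n}{\sqrt{|B|}}\Big(c_0\frac{C_n(z)}{\sqrt{|A|}}+\frac{c_1}{|u|}\,\frac{\xi}{A}\,S_n(z)\Big).\tag{11}$$

We claim that $\eta'(0)\ne0$. Let $y_1$ be a zero of $B$ that is an endpoint of a component of $\{B\ne0\}$. If $B'(y_1)=0$, then $|u|\to\infty$ as $y\to y_1$ within that component. Fix $x$ with $A\xi\ne0$. Since $f(x,y_1)\ne0$, (11) gives
$$|dy/du|=\sqrt{|B|}\asymp|u|^e,\qquad e\in\{n,n-1\}.$$
Hence $e<-1$ and $|y-y_1|\asymp|u|^{e+1}$. So the order $k$ of $B$ at $y_1$ is either $1$ or $2e/(e+1)$.

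By Lemma 3, $(k-2)\eta'(y_1)=\kappa$. Thus $\eta'(y_1)$ lies in a fixed finite set of nonzero numbers. Such points $y_1$ occur at $0$ or arbitrarily near it, which proves the claim. In (iii), the same argument gives $\xi'(0)\neq0$.

We may therefore linearize $\eta$, obtaining $\eta=by$ and $B=cy^k$ with $(k-2)b=\kappa$.

*Consider (ii).* If $k=1$, then $\tau_x(p)\ne0$, and (6d) gives $v(p)=0$. The eigenvalues of the linear part are $-\kappa/2$ and $-\kappa$, which Lemma 4 excludes. So $k=l+2$.

Normalize $\xi=x/n$ and $B=4\varepsilon y^{l+2}/l^2$. Then $s=x$, $u^2=\varepsilon y^{-l}$ and $z=\varepsilon x^2y^l$. On each side of $\ell$, (11) takes the form
$$f=c_0|y|^NC_n(z)+c_1|y|^{N+l/2}\,xS_n(z),\qquad N=-1-\tfrac12(n+1)l .$$
The Wronskian in $x$ of $C_n(z)$ and $xS_n(z)$ equals $n\ne0$ on $\ell$. Hence both coefficients $c_0|y|^N$ and $c_1|y|^{N+l/2}$ extend smoothly across $y=0$. Each is therefore zero or a monomial in $y$, and one of them is nonzero at $y=0$. There are two possibilities.

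- $N=0$. Then $n=-1-2/l$, and we obtain H4.
- $N=-l/2$. Then $n=-2/l$, $c_0=0$ and $x(p)\ne0$. Taking $\varepsilon x^2$ as the new first coordinate gives H5 with $x_0\ne0$.

*Consider (iii).* Here also $\xi=ax$ and $A=c'x^j$ with $(j-2)a=\kappa$. Lemma 4 gives $ab<0$. So after a swap, $j=1$ and $k=l+2$. Equation (6b) at $p$ reads $-\kappa+\kappa/l=1-\kappa$, so $\kappa=l$.

Normalize $A=4x$ and $B=4y^{l+2}/l^2$. In each quadrant, (11) takes the form
$$f=c_0|xy^l|^{-1/2}C_n(xy^l)+c_1S_n(xy^l).$$
Continuity at $p$ forces $c_0=0$ and the same $c_1$ in all quadrants. This is H5 with $x_0=0$.

**Configurations (ii) and (iii) with $\kappa=0$.** Now (6b) reads $v(f)=(1-\xi'-\eta')f$. If $\xi$ or $\eta$ vanished identically, $f$ would be a product. So neither does.

By (6c), $\eta^2/B$ is locally constant on $\{B\ne0\}$. Together with Lemma 3, this gives:

$(\dagger)$ If $B$ has order at most 2 at $0$, then $\eta'(0)\ne0$. If $\eta'(0)\ne0$, then $\eta=by$ and $B=cy^2$ in a suitable coordinate, with $bc\ne0$.

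The same holds for $A$ and $\xi$ in (iii).

*Consider (iii).* We have $\xi'(0)+\eta'(0)=1$, so we may assume $\eta=by$ and $B=cy^2$. At $p$, (5) reads $3A'f_x+A''f=2cf\neq0$. By $(\dagger)$ we may assume $\xi=ax$ and $A=c'x^2$, and then $c'=c$.

By (7), the smooth eigenvalues $\lambda_\pm=\tau\pm cxyf$ satisfy $x\partial_x\lambda_\pm=\pm y\partial_y\lambda_\pm$. Thus $\lambda_-$ is constant on rays, so it vanishes. Then $\lambda_+=2cxyf$ gives $xf_x=yf_y$. Also $axf_x+byf_y=0$ with $a+b=1$. So $f$ is constant, which is excluded.

*Consider (ii).* Here $\xi=a\ne0$ is constant. Put $b=\eta'(0)$. On $\ell$ we have $a\tau_x=\tau$, so $\tau=0$ there and $B'(0)=0$. Also $af_x=(1-b)f$ on $\ell$, so (5) gives $B''(0)=2(1-b)^2/a^2$.

By $(\dagger)$, $b\ne0$, and we may assume $\eta=by$ and $B=cy^2$ with $c=(1-b)^2/a^2\ne0$. Take $e^{(1-b)x/a}$ as the new first coordinate and rescale $g$. Then
$$A=x^2,\qquad B=y^2,\qquad v=(1-b)x\partial_x+by\partial_y,\qquad p=(1,0).$$
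By (7), $\lambda_\pm=\tau\pm xyf$ are smooth functions of $xy$ and of $y/x$ respectively. Lemma 3 and non-flatness give
$$\lambda_+=a_+xy,\qquad \lambda_-=a_-(y/x)^{l+1},\qquad (l+1)(2b-1)=1,\qquad a_\pm\neq0 .$$
Here $l\ge1$ because $b\ne1$. After rescaling, this is H3.

### 4.5. Case 3

Write $O(y^\infty)$ for a function vanishing to infinite order on $\ell$.

**Step 1: $B=O(y^\infty)$, and on $\ell$ we have $\tau=0$ and $\tau_y\ne0$.**

In (i), $\eta\tau'=-\tau^2$, and $\tau\not\equiv0$ by non-flatness. So $\eta(0)=\eta'(0)=0$ by Lemma 3. Thus $\eta=0$ on $\ell$ in all configurations. Put $b=\eta_y(p)$. If $B$ has finite order $k$, then (6c) and Lemma 3 give
$$kb=2b-1.\tag{12}$$

Consider (i) and (ii), where $2\xi_x=1-\tau$. If $v(p)=0$, then by (6b) both eigenvalues of its linear part equal $\frac12$, which Lemma 4 excludes. So $\xi(p)\ne0$, and (6d) gives $\tau=0$ on $\ell$. Hence $B'(0)=0$, and by (6a) $\eta_y=b$ along $\ell$.

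Translate $x$ so that $\xi=x/2$ on $\ell$. Then (6b) gives $f=c|x|^{1-2b}$ on $\ell$, while (5) gives $2f_{xx}=B''(0)f$ there. So $b\in\{0,\frac12\}$. If $b=\frac12$, we are in (ii), $B$ has finite order by Lemma 3, and (12) fails. So $b=0$, and $\tau_y=f_x\ne0$ on $\ell$. By (12), $B=O(y^\infty)$.

In (iii), the linear part of $v$ is $\operatorname{diag}(a,b)$ with $a+b=1$. By Lemma 4 we may assume $a\ge1$, after a swap. By Lemma 3, $A$ has finite order $j$ with $ja=2a-1$. Hence $j=a=1$ and $b=0$, so again $B=O(y^\infty)$. Now (4) gives $\tau=0$ on $\ell$ and $2\tau_y(p)=A'(0)f(p)\ne0$.

**Step 2: an invariant chart.**

By (4), $\tau_x=O(y^\infty)$. Reparametrize $y$ so that $\tau=y$ on the vertical line through $p$. Reparametrize $x$ so that $f=1$ on $\ell$. Then (4) gives $A'=2$. After a translation, $A=2x$ and $p=(x_0,0)$. Equations (6b)–(6d) yield
$$\tau=y+O(y^\infty),\qquad \eta=-y^2+O(y^\infty),\qquad \xi|_\ell=x .$$
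So $J=g(v,v)/\tau^2$ is smooth and equals $-2x$ on $\ell$. Thus $(J,\tau)$ is a chart at $p$ that depends only on the triple.

For $y\ne0$, (6c) reads $B'=(1+O(y))\,y^{-2}B$. On each side of $\ell$, therefore, $B$ vanishes identically or nowhere. A nonzero $|B|$ is increasing, and $B(0)=0$. So $B\equiv0$ for $y\le0$.

**Step 3: a side on which $B\equiv0$.**

There $\tau=y$ and $\eta=-y^2$. Equations (4) and (6c) give
$$f=1+\chi(y)|x|^{-1/2},\qquad \xi=x(1-y)+\omega(y)\,x|x|^{-1/2}.$$
Here $\chi(0)=0$, and $\chi=\omega=0$ if $x_0=0$. Equation (6b) says $\omega=2y^2\chi'+(1-y)\chi$, and (6a) says $\omega'=-\chi$. Hence
$$2y^2\chi''+(1+3y)\chi'=0,\qquad\text{so}\qquad \chi'=c\,|y|^{-3/2}e^{1/(2y)}.$$
On $y\le0$ this is (E). If $B\equiv0$ on $y>0$ as well, smoothness forces $c=0$ on that side. We then get
$$g=2\,dx\,dy,\qquad L=\begin{pmatrix}y&2x\\0&y\end{pmatrix},\qquad v=x(1-y)\partial_x-y^2\partial_y ,\tag{13}$$
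which is the upper half of (E) with $c_+=0$.

**Step 4: $B\ne0$ on $y>0$.**

For $x\ne0$ and $y>0$, the eigenvalues $\lambda_\pm=\tau\pm\sqrt D$ are distinct and nonzero. They differ from $y$ by less than any power of $y$. By §4.1, $F_\pm=a_\pm\lambda^3e^{-1/\lambda}$ with locally constant $a_\pm\neq0$.

By (4) and Step 2, $\tau_x=O(|B|/y^2)$, so $\tau_x/\sqrt B\to0$ as $y\downarrow0$. Then (8) gives $F_\pm(\lambda_\pm)/(4B)\to1$. Hence all the constants $a_\pm$, for both signs of $x$, equal
$$\lim_{y\downarrow0}4B\,y^{-3}e^{1/y}=:-8c_+ .$$

In the model (E) with this $c_+$, the eigenvalues of $\bar L$ are $\mu_\pm=\bar y+2\log(1\pm\sqrt\zeta)$. Formula (8) gives $\bar F_\pm=8c_+e^{-\mu}$. So the model also has $F_\pm=-8c_+\lambda^3e^{-1/\lambda}$.

Define a smooth map $\Psi$ from our side $y>0$ to the model by
$$\zeta=\tanh^2\frac{\sqrt D}{2\det L},\qquad \bar y=\frac{\tau}{\det L}-\log(1-\zeta),\qquad \bar x=\frac{\zeta e^{\bar y}}{c_+}.$$
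It matches the eigenvalues. Both triples have the same expression in terms of the eigenvalues, so $\Psi$ identifies the triples for $x\ne0$, and by continuity for all $x$.

Near $\ell$ we have $\bar y=1/y+O(y^\infty)$ and $\zeta=-c_+xy^{-1}e^{-1/y}(1+o(1))$. So the model coordinates $(-\bar x/\bar y,\,1/\bar y)$ of $\Psi(q)$ tend to $(x_0,0)$ as $q\to p$.

Extend $\Psi$ by the identity on $y\le0$. It is continuous at $p$ and preserves $(J,\tau)$. These functions form a chart for our triple, and also for the model, which is smooth by §4.7. Therefore $\Psi$ is a germ of a smooth diffeomorphism, and the triple is (E).

### 4.6. Case 4

Now $F=c\lambda^3$. By §§4.1 and 4.3, near each point of a dense open set one of the following holds.

- $L$ is nilpotent, in configuration (i). Then $f_x=0$ and $g$ is flat.
- Exactly one eigenvalue is identically zero. Then $g=c_1d\lambda^2/\lambda^2+c_2\lambda\,dt^2$ has constant curvature.
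- The eigenvalues are distinct and nonzero. Then $gL^{-1}/\det L=(\mu_1-\mu_2)(c_1d\mu_1^2+c_2d\mu_2^2)$. This metric has the homotheties $\partial_{\mu_1}+\partial_{\mu_2}$ and $\mu_1\partial_{\mu_1}+\mu_2\partial_{\mu_2}$.
- The triple is (III), with $f=x+c|y|^{-1/2}$ after a translation. Besides $v$, it has the Killing field $x\partial_x-2y\partial_y$.

In the last two cases $\dim\mathfrak p_q\ge2$ and $L$ has no constant eigenvalue. By Q3, $\dim\mathfrak p_q\ge3$ on a dense set. Proposition 6 gives $\dim\mathfrak p_p\ge3$, so Case 4 does not arise in Proposition 7.

### 4.7. Existence

The blocks solve (9), and (III) was obtained by solving (4) and (6). Rows H1–H3 satisfy (4) and (6) by substitution. Rows H4 and H5 are analytic and have the form (10) on an open set, so they satisfy the equations everywhere.

For (II), write $1/F(x\pm\sqrt y)=G_0\pm\sqrt y\,G_1$ with $G_0,G_1$ analytic in $(x,y)$. Then
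$$g=4G_0\,dx\,dy+G_1(4y\,dx^2+dy^2),$$
which is analytic and nondegenerate at the base point. The equations hold for $y\neq0$, hence everywhere.

For (E), the lower half solves the equations by Step 3. On the upper half, the barred data satisfy (4), because $2\zeta\,d\bar f/d\zeta+\bar f=1/(1-\zeta)$. Also $v=\bar x\partial_{\bar x}+\partial_{\bar y}$ satisfies $\mathcal L_v\bar g=\bar g$ and $\mathcal L_v\bar L=\mathrm{Id}$, which is equivalent to (1).

Finally, $\chi$ on $y<0$, and $\zeta$ and $e^{-\bar y}$ on $y>0$, vanish on $\ell$ with all their derivatives. The remaining operations lose only finite powers of $y$. So both halves agree with (13) to infinite order on $\ell$, and they glue smoothly. This proves Proposition 7. ∎

## 5. Proof of Theorem 1

Work on a small disc around $p$. Let $W\subset\mathcal S$ be the span of $\sigma_g,\mathcal L_v\sigma_g,\mathcal L_v^2\sigma_g,\dots$

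**Suppose $\dim W=1$.** Then $v$ is a homothety. If $v(p)\ne0$, straighten $v$. If $v(p)=0$, its linear part is nonzero, because an affine field is determined by its 1-jet. In definite signature $v$ is holomorphic, hence linear in some isothermal coordinate. In Lorentzian signature, choose null coordinates that are affine parameters on the two null geodesics through $p$; then $v$ is linear. In both cases $v(f)/f$ is constant and vanishes at $p$. This is (a).

**Suppose $\dim W=2$.** Proposition 7 gives (b) or (d).

**Suppose $\dim W\ge3$.** The function $\dim\mathfrak p_q$ is bounded and lower semicontinuous, so it is locally constant on a dense open set. By Q1 and Q3 it does not take the value 2 there. If it does not take the value 1 there near $p$, Proposition 6 gives (d).

Otherwise $\dim\mathfrak p_p=1$. By Q4, there are open sets $V$ arbitrarily near $p$ on which $W$ is M1 and $v$ is a multiple of $2x\partial_x+y\partial_y$. So $W$ has an eigenbasis $\sigma_1,\sigma_2,\sigma_3$ for $\mathcal L_v$, with eigenvalues proportional to
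$$(e_1,e_2,e_3)=(-5,-2,4).$$

Let $(Q_{ij})$ be the matrix of the quadratic form $\det$ on $W$, computed in a chart. It is nonzero at $p$, since $\sigma_g\in W$. So some pencil $\langle\sigma_i,\sigma_j\rangle$ has an element nondegenerate at $p$. This pencil is not of type (E), because $e_i\ne e_j$. By Proposition 7 and Q1, all of $W$ is analytic near $p$. Choose $V$ within that neighbourhood and normalize the $\sigma_i$ as in M1. The identity $Q_{12}^2=Q_{11}Q_{22}$ holds on $V$, hence near $p$.

Put $\kappa_{ij}=(e_j+2e_i)/(e_j-e_i)$, so that
$$\kappa_{12}=-4,\quad\kappa_{21}=3,\quad\kappa_{13}=-\tfrac23,\quad\kappa_{31}=-\tfrac13,\quad\kappa_{23}=0 .$$
These numbers enter in two ways.

- If $Q_{ii}(p)\ne0$, the triple with $\sigma=\sigma_i$ and $L\sigma=\sigma_j$ has $P=\lambda$ and $\kappa=\kappa_{ij}$, after rescaling $v$.
- A block of type 3 in $\langle\sigma_i,\sigma_j\rangle$ with $(L-\lambda_0)\sigma\in\mathbb R\sigma_j$ must satisfy $k\kappa_{ij}=-2$. Indeed, up to a common factor, $P'(\lambda_0)=e_j-e_i$ and $\kappa+\beta\lambda_0=e_j+2e_i$.

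First suppose $Q_{11}(p)\ne0$. The triple of $(\sigma_1,\sigma_2)$ has $D\equiv0$ and $\kappa=-4$. By §§4.3–4.4, it is (III) with $F=cy^{-2}$, or H1 with $l=2$. In both cases $f=x+y^2$ after an affine change of $x$ and a rescaling. So $W$ is M1.

Now suppose $Q_{11}(p)=0$, so that $Q_{12}(p)=0$. If $Q_{22}(p)\ne0$, the triple of $(\sigma_2,\sigma_1)$ is in Case 2 with $D\equiv0$ and $\kappa=3$. But H1 and H2 have $\kappa<2$. So $Q_{22}(p)=0$.

We claim that $Q_{13}(p)\neq0$. Suppose not. If $Q_{33}(p)\ne0$, the triple of $(\sigma_3,\sigma_1)$ is in Case 2 with $\kappa=-\frac13$, which is not in the table. So only $Q_{23}(p)$ is nonzero. Then $\langle\sigma_2,\sigma_3\rangle$ has type (I), and $\sigma_3$ is degenerate at $p$ but not identically. This requires a block of type 3 with $k\kappa_{23}=-2$, which is impossible.

Hence $\langle\sigma_1,\sigma_3\rangle$ has distinct real eigenvalues at $p$, and neither eigenvalue is constant. One block has type 3 with $k=-2/\kappa_{31}=6$. The other has type 1, or type 3 with $k=-2/\kappa_{13}=3$. So there is an analytic chart $(s,t)$, with $p=(0,t_0)$, in which the eigenvalues of $\sigma_3\sigma_1^{-1}$ are $X^3$ and $Y^3$, where $X=\pm s^{-2}$ and $Y=t$.

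On $V$ these eigenvalues are $(y\pm\sqrt{3x})^3$. Therefore, on $V$,
$$y=\tfrac12(X+Y),\qquad x=\tfrac1{12}(X-Y)^2,\qquad g_1=\tfrac1{18}(X^3-Y^3)(dX^2-dY^2),$$
$$L_2g_1^{-1}=y\,g_1^{-1}+\partial_x^2,\qquad \partial_x=\frac{3(\partial_X-\partial_Y)}{X-Y}.$$
Using the symmetry $y\mapsto-y$ of M1, we may assume $X=s^{-2}$. Substitution turns $\sigma_1,\sigma_2,\sigma_3$ into constant multiples of the three tensors of M2. By analyticity these formulas hold near $p$. This is (c).

The same computation shows that M2 is an analytic continuation of M1. So its nondegenerate elements are projectively equivalent and admit $v$. The rest of the converse follows from Proposition 7. ∎

## 6. Regularity and distinctness

*Proof of Theorem 2.* Every form in (b), (c) and (d), other than (E), is analytic. So is (E) with $c_\pm=0$, which is (13).

Let $(c_+,c_-)\ne(0,0)$. Every metric in the pencil (E) is Lorentzian, since $L(p)$ is nilpotent. It has the same Taylor series at $p$ as a metric in the pencil (13), which has constant curvature by Q2. If it were analytic in some chart, it would have constant curvature near $p$. By Q2, so would $g$, and so would $\bar g$ on $y>0$.

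Then $g$ would be flat, since its curvature vanishes at $p$. Also $\bar g$ would be flat, since $\mathcal L_v\bar g=\bar g$. But $f$ is not a product if $c_-\ne0$, and $\bar f$ is not a product if $c_+\neq0$. ∎

**Proposition 8.** *The pencils (E) with $(c_+,c_-)\ne(0,0)$ have $\dim\mathfrak p_p=1$. So do H1–H5 for $l\ge3$, with $c=0$ in H4. Among the latter, metrics for which $v$ is not a homothety are non-isometric as germs if they come from different rows or different $l$.*

*Proof.* All germs with $\dim\mathfrak p_p\geq2$ are analytic, by the lists of [BMM, MMS]. This settles (E).

For H1–H5, Q1 lets us work at a generic point.

- Since $\kappa\ne1$, the field $v$ is a non-isometric homothety of the non-flat metric $2f\,dx\,dy$. So the curvature is not constant.
- Neither eigenvalue of $L$ is constant. So $\dim\mathfrak p\ne2$ by Q3.
- If $\dim\mathfrak p=3$, then by Q3 the spectrum of $\mathcal L_v$ on $\mathcal S$ is $\{0,0,e,-e\}$. It contains $\alpha=(\kappa-1)/3$ and $\delta=(\kappa+2)/3$. This forces $\kappa\in\{1,-2,-\frac12\}$, which fails for $l\geq3$.

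Thus $\dim\mathfrak p_p=1$. A metric $g$ for which $v$ is not a homothety therefore determines its pencil $\langle\sigma_g,\mathcal L_v\sigma_g\rangle$. Exactly one eigenline of $\mathcal L_v$ in this pencil is degenerate at $p$. So $g$ determines $\kappa$, and determines $L$ up to scale.

The value of $\kappa$, together with whether $D\equiv0$, determines the row. It also determines $l$, except in H3. There $l$ is determined by the order of vanishing of $\det L=4\varepsilon x^{-l}y^{l+2}$. ∎
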